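\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prb}{\mathsf{P}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The minimum number of monochromatic edges in colorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it Kneser graph} $KG_{n,k}$ has the $k$-element subsets of $\{1,\ldots,n\}$ as vertices, two of them being adjacent when they are disjoint. By a theorem of Lov\'asz, every coloring of $KG_{n,k}$ in $n-2k+1$ colors has a monochromatic edge. The problem of finding the minimum number of such edges goes back to Bj\"orner and was posed in general by Kiselev and Kupavskii, who showed that the answer lies between $2^{-k}\binom{2k}{k}$ and $\frac12\binom{2k}{k}$.

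We solve this problem for all sufficiently large $k$ and all $n\ge 2k$. The minimum is exactly $\frac12\binom{2k}{k}$, and in every coloring that attains it the monochromatic edges are the pairs of complementary $k$-subsets of a single $2k$-element set.
\end{abstract}

\section{Introduction}

Let $n\ge 2k$ be positive integers and put $[n]:=\{1,\ldots,n\}$. The vertices of the {\it Kneser graph} $KG_{n,k}$ are the $k$-element subsets of $[n]$, and its edges are the pairs of disjoint sets. Kneser \cite{Knes} conjectured, and Lov\'asz \cite{Lova} proved using the Borsuk--Ulam theorem, that $\chi(KG_{n,k})=n-2k+2$. Thus, a coloring in $n-2k+1$ colors cannot be proper. This paper is about how far from proper it has to be.

Denote by $\zeta(n,k)$ the minimum number of monochromatic edges in a coloring of $KG_{n,k}$ in $n-2k+1$ colors. Equivalently, $\zeta(n,k)$ is the least number of edges whose removal lowers the chromatic number. If a set $A$ gets the color $\min\{\min A,\,n-2k+1\}$, then the only monochromatic edges are the pairs of complementary $k$-subsets of the last $2k$ elements. Hence
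\begin{equation}\label{equpper}
\zeta(n,k)\le \frac12\binom{2k}{k}.
\end{equation}
An exercise due to Bj\"orner in Matou\v sek's book \cite[Section~3.5, Exercise~3]{Mat} asks for this construction and for a proof that it is optimal when $k=2$ or $n=2k+1$.

The problem of determining $\zeta(n,k)$ in general was posed by Kiselev and Kupavskii \cite[Section~2.1]{KK}. They came to it from the study of the chromatic number of random subgraphs of $KG_{n,k}$, initiated in \cite{Kup} and continued in \cite{AH,Kup2}, where one needs a robust form of Lov\'asz's theorem. They observed that any subgraph $H$ of $KG_{n,k}$ with chromatic number $n-2k+2$ gives $\zeta(n,k)\ge |E(KG_{n,k})|/|E(H)|$, by averaging over the permutations of $[n]$. Taking for $H$ the edge-critical graph of Kaiser and Stehl\'{\i}k \cite{KS}, they obtained
\begin{equation}\label{eqlower}
\zeta(n,k)\ge 2^{-k}\binom{2k}{k}.
\end{equation}
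To our knowledge, this is the best published bound valid for all $n$. It is roughly the square root of \eqref{equpper}. Our main result says that \eqref{equpper} is the truth.

\begin{thm}\label{thm1}
There is a constant $k_0$ such that the following holds for all $k\ge k_0$ and $n\ge 2k$. Every coloring of $KG_{n,k}$ in $n-2k+1$ colors has at least $\frac12\binom{2k}{k}$ monochromatic edges. If it has exactly that many, then they are the pairs of complementary $k$-subsets of one $2k$-element set.
\end{thm}

No relation between $n$ and $k$ is assumed. On the other hand, the constant $k_0$ that comes out of the proof is very large, and we say nothing about smaller $k$.\\

\textbf{Remark.} It is pointed out in \cite[Section~5]{KK} that the exponent $\alpha$ in $\zeta=2^{\alpha k}$ governs the behavior of random Kneser graphs: the chromatic number of a random half of $KG_{n,k}$ stays within a constant of $n-2k+2$ starting from $k=(\alpha^{-1}+o(1))\log_2\log_2 n$. Theorem~\ref{thm1} gives $\alpha=2-o(1)$.\\

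Let us describe the approach. Arrange $[n]$ on a circle at random, and call an edge {\it interlacing} if the elements of its two ends alternate. A given edge is interlacing with probability exactly $2/\binom{2k}{k}$. The bound would therefore follow if every arrangement had a monochromatic interlacing edge. However, the interlacing edges form a graph of chromatic number only $\lceil n/k\rceil$, as was shown by Litjens, Polak, Sevenster and Vena \cite{LPSV}. Kaiser and Stehl\'{\i}k restore the chromatic number by adding more edges, and this is where the loss in \eqref{eqlower} comes from.

We add no edges. Instead, we show that the arrangements with no monochromatic interlacing edge are more than paid for by those with at least two. The Borsuk--Ulam theorem, applied to a map that depends on the coloring, shows that an arrangement of the first kind contains one of two special configurations. Both are made of monochromatic edges that lie close to other monochromatic edges, and this lets us compare their probability with the surplus coming from arrangements of the second kind. The averaging over arrangements and the removal of stars in Proposition~\ref{propstar} follow \cite{KK}. The sphere on which our map is defined is the one from the proofs of B\'ar\'any \cite{Bar} and Schrijver \cite{Sch}.

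In Section~\ref{sec2} we collect the basic facts about random arrangements. In Section~\ref{sec3} we deduce Theorem~\ref{thm1} from three lemmas and then prove the lemmas. Section~\ref{sec4} contains some open problems.

\section{Interlacing edges}\label{sec2}

From now on $k$ is sufficiently large, and all $o(\cdot)$ terms refer to $k\to\infty$, uniformly in the other parameters. Put $N:=\frac12\binom{2k}{k}$. Fix a coloring $c$ of $KG_{n,k}$ in $n-2k+1$ colors, let $M$ be the set of its monochromatic edges, and assume that
\begin{equation}\label{eqM}
|M|\le N.
\end{equation}
We have to show that $M$ consists of all $N$ edges inside some $2k$-element set.

\begin{prop}\label{propstar}
It is enough to show this for $n\le k^4$.
\end{prop}

\begin{proof}
Suppose that $n>k^4$ and put $m:=\binom{n-1}{k-1}$. Both $N$ and $k\binom{n-2}{k-2}$ are at most $m/k^2$. The largest color class has at least $\binom nk/n=m/k$ sets, so it contains an intersecting family $\mathcal F$ with $|\mathcal F|\ge m/k-m/k^2$. By the Hilton--Milner theorem \cite{HM}, an intersecting family without a common element has size at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1\le k\binom{n-2}{k-2}+1$. Hence all sets in $\mathcal F$ contain some element $v$.

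A $k$-set that avoids $v$ is disjoint from at least $m/k-2m/k^2>N$ members of $\mathcal F$. By \eqref{eqM}, the whole color class consists of sets containing $v$. Removing $v$ gives a coloring of $KG_{n-1,k}$ in $n-2k$ colors with a set $M'\subset M$ of monochromatic edges. By induction on $n$, the set $M'$ has the required form. Then $|M'|=N$, and so $M=M'$.
\end{proof}

We assume below that $n\le k^4$.

\subsection{Random arrangements}

Place the elements of $[n]$ independently and uniformly at random on the circle $\mathbb R/\mathbb Z$, which we identify with $[0,1)$. We assume that the positions are distinct. The {\it word} of a pair $(A,B)$ of disjoint sets records, for each point of $A\cup B$ in increasing order, whether it lies in $A$ or in $B$. A {\it defect} is a pair of cyclically consecutive equal letters, and $\df(A,B)$ is the number of defects. Inserting or deleting a letter changes this number by one. An edge is {\it interlacing} if it has no defects.

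The {\it complexity} of an edge is the least number of pieces into which its word can be cut so that each piece is alternating or constant. It is at most $\df(A,B)+1$.

The word of a given edge is uniformly distributed over $2N$ possibilities. A word is determined by its first letter and the places of its defects, and also by the lengths and types of its pieces. Hence, for a given edge and an integer $r\ge0$,
\begin{equation}\label{eqwords}
\Prb(\text{at most } r \text{ defects})\le \frac{(2k)^r}{N},\qquad
\Prb(\text{complexity at most } r)\le \frac{(9k)^r}{N}.
\end{equation}
The probability that it is interlacing is exactly $1/N$.

Let $\xi$ be the number of interlacing edges in $M$. For $e\in M$ put
$$
\sigma(e):=\Prb(\xi\ge2\mid e\text{ is interlacing}),\qquad \Sigma:=\frac1N\sum_{e\in M}\sigma(e).
$$
The quantity $\Sigma$ measures the surplus mentioned in the introduction. We have
\begin{equation}\label{eqsurplus}
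\Prb(\xi\ge1)=\frac1N\sum_{e\in M}\E\big(\xi^{-1}\mid e\text{ is interlacing}\big)\le \frac{|M|}{N}-\frac{\Sigma}{2}.
\end{equation}
The next proposition describes the case when there is no surplus.

\begin{prop}\label{propzero}
If $\Sigma=0$, then all edges of $M$ lie inside one $2k$-element set.
\end{prop}

\begin{proof}
Take edges $\{A,B\}$ and $\{A',B'\}$ with different unions. We show that both are interlacing in some cyclic order. Put $W:=(A\cup B)\cap(A'\cup B')$ and $j:=2k-|W|\ge1$.

It is enough to order $W$ cyclically so that the restriction of each edge to $W$ has at most $j$ defects. Indeed, let $d_A,d_B$ be the numbers of defects of the two kinds for the first edge. Then $d_A-d_B=|B\setminus W|-|A\setminus W|$ and $d_A+d_B\le j$, so that $|B\setminus W|-d_A=|A\setminus W|-d_B\ge0$. We can thus insert one element into each defect and add the remaining ones in adjacent pairs. The second edge is treated independently, since it has different elements outside $W$.

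Split $W$ into $W_1:=(A\cap A')\cup(B\cap B')$ and $W_2:=W\setminus W_1$, and put $u_i:=|W_i\cap A|-|W_i\cap B|$. The imbalances of the two edges on $W$ are $u_1+u_2$ and $u_1-u_2$, so $|u_1|+|u_2|\le j$. Put $W_1$ and $W_2$ on disjoint arcs. If $u_i=0$, let the letters alternate on $W_i$. Otherwise, order $W_i$ so that it starts and ends with its more frequent letter and has $|u_i|-1$ defects inside. Unless $u_1=u_2=0$, each edge now has at most $|u_1|+|u_2|$ defects. If $u_1=u_2=0$, then each has at most two, while $j$ is even.
\end{proof}

\subsection{Faces}

Fix an arrangement. A {\it block} of a pair $(X,Y)$ of disjoint subsets of $[n]$ is a maximal set of cyclically consecutive points of $X\cup Y$ that all lie in $X$ or all lie in $Y$. We call $F=(X,Y)$ a {\it face} if each side has $k+a$ blocks for some $a\ge0$. The number $a=a(F)$ is the {\it height} of $F$, and $J(F):=|X|+|Y|-2k\ge 2a$ is its {\it excess}. We put $-F:=(Y,X)$. Inclusions and unions of faces are taken on each side separately. Adding a point to a face increases its height by zero or one.

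A subset of one side is {\it scattered} if it has at most one element in each block. It is a {\it transversal} if it has exactly one element in each block of that side. A set that is scattered in a subface of $F$ is scattered in $F$. If $A\subset X$ and $B\subset Y$ are scattered $k$-sets, then their word is obtained from an alternating one by deleting $2a$ letters, and so
\begin{equation}\label{eqscat}
\df(A,B)\le 2a(F).
\end{equation}

Choose a uniformly random transversal of $X$, and then a uniformly random $k$-subset $A$ of it. We denote by $p_F$ the distribution of the color $c(A)$, viewed as a vector in $\mathbb R^{n-2k+1}$. Thus, $p_{-F}$ is the corresponding distribution for $Y$. Each set is chosen with probability at most $1/\binom{k+a}{a}$.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

We use the following parameters, all of which are $k^{o(1)}$:
$$
L:=\lceil\ln k\rceil,\qquad T:=L^{100},\qquad \delta:=T^{-3}.
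$$

We say that a monochromatic edge {\it has a twin} if its ends can be named $A,B$ so that $\{A',B\}\in M$ for some $A'$ with $1\le|A'\setminus A|\le L^2$. Here are the two configurations that we look for in an arrangement.

\begin{itemize}
\item A {\it cluster} is a collection of at least $k^{10r}$ monochromatic edges, each of which has a twin and has complexity at most $r$, where $r\ge L^2$ is an integer.

\item A {\it knot} consists of a face $F$ with $J(F)\le 4T$ and height $a\ge1$, two faces $F_1,F_2\subset F$, one of which contains the other, and two colors $\gamma_1,\gamma_2$, such that
$$
p_F(\gamma_1),\ p_{-F}(\gamma_2)\ge\delta\qquad\text{and}\qquad p_{-F_1}(\gamma_1),\ p_{F_2}(\gamma_2)\ge k^{-a/100}.
$$
The faces need not be distinct, and neither need the colors.
\end{itemize}

Informally, in a knot each side of $F$ has a popular color that also appears on the opposite side of a subface.

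\begin{lemma}\label{lemtop}
Every arrangement contains a monochromatic interlacing edge, a cluster or a knot.
\end{lemma}

\begin{lemma}\label{lemcluster}
The probability that there is a cluster is at most $o(1)\cdot\Sigma$.
\end{lemma}

\begin{lemma}\label{lemknot}
The probability that there is a knot is at most $o(1)\cdot\Sigma$.
\end{lemma}

The three lemmas give $\Prb(\xi=0)\le\Sigma/4$. Adding this to \eqref{eqsurplus}, we get
$$
1\le\frac{|M|}{N}-\frac{\Sigma}{4}.
$$
By \eqref{eqM}, it follows that $|M|=N$ and $\Sigma=0$. Proposition~\ref{propzero} now completes the proof of Theorem~\ref{thm1}. We prove the lemmas in the next three subsections.

\subsection{Proof of Lemma~\ref{lemtop}}

We construct an odd map on a sphere and examine one of its zeros. A point of the sphere defines both a chain of faces and a random face. When the expected excess of the random face is small, the map is built from the chain. A general position argument then shows that only popular colors matter, which leads to a knot. When the expected excess is large, the map is built from the random face, and concentration of measure produces a cluster. In the transition range either outcome can occur.

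We need two standard inequalities (see, e.g., \cite{McD}). First, let $g$ be a function of independent $0/1$ variables with means $u_i$, where $\sum u_i(1-u_i)\le V$. If changing one variable changes $g$ by at most $1$, then Freedman's inequality \cite{Fre} gives
\begin{equation}\label{eqfreed}
\Prb(|g-\E g|\ge D)\le 2\exp\Big(-\frac{D^2}{2V+2D/3}\Big).
\end{equation}
Second, let $g$ be a function of a uniformly random $k$-subset of a $(k+a)$-set. If replacing one element changes $g$ by at most $2$, then Azuma's inequality, with the $a$ missing elements exposed one at a time, gives
\begin{equation}\label{eqazuma}
\Prb(|g-\E g|\ge D)\le 2\exp\Big(-\frac{D^2}{8a}\Big).
\end{equation}

Fix the arrangement. We begin by attaching two more probability vectors to each face.

\medskip
\textbf{Labels.} Let $\ee_\gamma$ be the basis vector of color $\gamma$. If $p_F(\gamma)\ge 1/(8T)$ for some $\gamma$, put $\ell_F:=\ee_\gamma$ for one such $\gamma$. Otherwise we call $F$ {\it diffuse}. In this case the colors with $p_F(\gamma)\ge n^{-2}$ have total probability at least $1/2$, and so there are more than $4T$ of them. Select $4T$ of them, and let $\ell_F$ be a uniformly random probability vector on these colors, independently for different faces.

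These probability vectors span a space of dimension $4T$. Hence, almost surely, the label of a diffuse face does not lie in the linear span of the labels of fewer than $4T$ other faces. Fix such a choice. For every face, $p_F(\gamma)\ge n^{-2}$ on the support of $\ell_F$.

\medskip
\textbf{Cubes.} Call a face {\it flat} if $a(F)<J(F)^{0.6}$ and {\it tall} otherwise. A flat face may have few scattered sets, so we give it a richer family.

Let $A$ be a subset of one side of a face $F$, and let $s_1,\ldots,s_{k+a}$ be the sizes of its intersections with the blocks of that side, in cyclic order. The {\it irregularity} $\iota_F(A)$ is the number of cyclic indices $i$ with $(s_i,s_{i+1})\notin\{(0,0),(1,1)\}$. A scattered $k$-set has irregularity at most $2a$. Adding a point to $F$ either preserves the sequence, or inserts a zero, or splits one entry into two. So it increases the irregularity by at most $3$.

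For $k$-sets $A,B$ on opposite sides of $F$,
\begin{equation}\label{eqirr}
\text{the complexity of }\{A,B\}\text{ is at most }4\big(\iota_F(A)+\iota_F(B)\big)+2.
\end{equation}
Indeed, mark the blocks involved in the irregular pairs. Each marked block contributes a constant piece, and each stretch of unmarked blocks contributes an alternating or constant piece. One more cut is made at the point $0$.

Call $F=(X,Y)$ {\it special} if it is flat, $T/2\le J(F)\le 2k$ and $|X|\ge|Y|$.

\begin{prop}\label{propcube}
Let $F=(X,Y)$ be special, with excess $J$, and put $h:=\lceil J^{0.8}\rceil$. Then $X$ contains $h$ pairs and a $(k-h)$-set $A_0$, all pairwise disjoint, with the following property. Each of the $2^h$ sets obtained by adding to $A_0$ one element of each pair has irregularity at most $3J^{0.7}$.
\end{prop}

\begin{proof}
If at least $h$ blocks of $X$ have more than one element, take one pair in each of $h$ such blocks. Suppose otherwise. The sum of $|Q|-1$ over the blocks $Q$ of $X$ is at least $J/2-a\ge J/3$, and fewer than $h$ terms are nonzero. Hence the $\lceil J^{0.7}\rceil$ largest terms add up to at least $\frac J3\cdot\frac{J^{0.7}}{h}\ge 2h$. We can thus take $h$ disjoint pairs, each inside one of the corresponding blocks.

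In both cases at least $k-h$ blocks of $X$ contain no pair. Form $A_0$ by taking one element from each of $k-h$ blocks that are consecutive among these. In the first case the resulting sets are scattered and have irregularity at most $2a$. In the second case their irregularity is at most $2\lceil J^{0.7}\rceil+2$.
\end{proof}

For each special face fix such a family of $2^h$ sets and call it the {\it cube} of $F$. Let $\tilde p_F$ be the distribution of the color of a uniformly random member of the cube. For all other faces put $\tilde p_F:=p_F$.

\medskip
\textbf{The map.} Let $\theta_i\in[0,1)$ be the position of $i$, and consider the space
$$
U:=\Big\{x\in\mathbb R^n:\ \sum_{i=1}^n x_i\theta_i^j=0\ \text{ for } j=0,\ldots,2k-2\Big\}
$$
of dimension $n-2k+1$. Read in the order of positions, the nonzero coordinates of a nonzero $x\in U$ change sign at least $2k-1$ times. Otherwise some polynomial $P$ of degree at most $2k-2$ would satisfy $\sum x_iP(\theta_i)>0$. Therefore
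$$
\tau_0(x):=\max_{(A,B)\text{ interlacing}}\ \min\Big\{\min_{i\in A}x_i,\ \min_{i\in B}(-x_i)\Big\}
$$
is positive on $U\setminus\{0\}$. It is also continuous, even and positively homogeneous. Hence $S:=\{x\in U:\tau_0(x)=2\}$ is a centrally symmetric topological sphere of dimension $n-2k$.

Let $x\in S$. For $0\le\tau<2$ the pair
$$
F^\tau:=\big(\{i:x_i>\tau\},\ \{i:x_i<-\tau\}\big)
$$
is a face. Let $R$ be the random subface of $F^0$ that keeps each point $i$ independently with probability $\min\{1,|x_i|\}$. It always contains $F^1$. Put
$$
V:=\E J(R)=\sum_{i=1}^n\min\{1,|x_i|\}-2k,\qquad \psi:=\min\{1,\max\{0,2-V/T\}\}.
$$
Call a $k$-set {\it free} if it is not an end of a monochromatic edge. Writing $x_i^\pm:=\max\{\pm x_i,0\}$, define
\begin{align*}
f(x):={}&\psi\int_1^2\big(\ell_{F^\tau}-\ell_{-F^\tau}\big)\,d\tau+(1-\psi)\,\E\big(\tilde p_R-\tilde p_{-R}\big)\\
&+\sum_{(A,B)}\ \prod_{i\in A}x_i^+\prod_{i\in B}x_i^-\ \big(\ee_{c(A)}-\ee_{c(B)}\big).
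\end{align*}
The last sum is over the ordered pairs of disjoint $k$-sets, at least one of which is free.

Changing each coordinate of $x$ by at most $\varepsilon$ affects $F^\tau$ only for $\tau$ in a set of measure at most $2n\varepsilon$. So the integral is continuous in $x$, and the other terms clearly are. The map $f$ is odd, and its values lie in the $(n-2k)$-dimensional space of vectors with coordinate sum zero. The Borsuk--Ulam theorem says that a continuous odd map $S^d\to\mathbb R^d$ has a zero (see \cite{Mat}). Fix $x\in S$ with $f(x)=0$.

Write $F^0=(X,Y)$. Suppose that a $k$-set $A\subset X$ is free. Then no $k$-subset of $Y$ has color $c(A)$, so nothing contributes negatively to the coordinate $c(A)$ of $f(x)$. The last sum contributes positively, which is a contradiction. The same applies to $Y$.

Thus the last sum vanishes, and $\binom{|X|}{k},\binom{|Y|}{k}\le 2|M|\le\binom{2k}{k}$. This gives $|X|,|Y|\le 2k$. In particular, all subfaces of $F^0$ have excess at most $2k$ and height at most $k$.

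Let $\mathcal C$ be the chain of distinct faces $F^\tau$ with $1\le\tau<2$. Each of them enters the integral with positive weight and has excess at most $V$. Hence $|\mathcal C|\le V+1$.

\medskip
\textbf{Case I.\ \ $V\le T$.}\vskip+0.1cm

Here $\psi=1$. The equation $f(x)=0$ is a linear relation, with nonzero coefficients, among the labels of the $2|\mathcal C|\le 4T$ distinct faces $\pm F$, $F\in\mathcal C$. Therefore none of these faces is diffuse.

Let $F$ be the largest face in $\mathcal C$, with $\ell_F=\ee_{\gamma_1}$ and $\ell_{-F}=\ee_{\gamma_2}$. These two terms must cancel, so there are $F_1,F_2\in\mathcal C$ with $\ell_{-F_1}=\ee_{\gamma_1}$ and $\ell_{F_2}=\ee_{\gamma_2}$. If $a(F)=0$, then both sides of $F$ contain scattered $k$-sets of color $\gamma_1$, and they interlace by \eqref{eqscat}. If $a(F)\ge1$, then we have a knot, since $1/(8T)$ exceeds both $\delta$ and $k^{-1/100}$.

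\medskip
In the remaining cases $V>T$, and so $\psi<1$. Put $p:=\E\tilde p_R$ and $q:=\E\tilde p_{-R}$. If $\psi>0$, let $C^+$ and $C^-$ be the unions of the supports of $\ell_F$ and of $\ell_{-F}$, respectively, over $F\in\mathcal C$. If $\psi=0$, let both sets be empty. Then $|C^\pm|\le 4T(2T+1)\le 12T^2$, and $f(x)=0$ implies
\begin{equation}\label{eqbalance}
p(\gamma)>q(\gamma)\ \Longrightarrow\ \gamma\in C^-,\qquad\quad q(\gamma)>p(\gamma)\ \Longrightarrow\ \gamma\in C^+.
\end{equation}

Put $D:=\lceil V^{0.55}\rceil$, and note that $V^{0.05}\ge L^5$. At least $2k$ points belong to $R$ with probability one. So \eqref{eqfreed} applies to functions of $R$, and its right-hand side is less than $n^{-10}$. We use two consequences.

First, $R$ is {\it typical}, meaning that $|J(R)-V|\le D$, with probability at least $1-n^{-10}$. Second, taking for $g$ the Hamming distance to a family of faces, we see that
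\begin{equation}\label{eqnear}
\parbox{0.85\textwidth}{if $R$ belongs to each of two families with probability at least $n^{-5}$, then the families contain faces that differ in at most $2D$ points.}
\end{equation}

\medskip
\textbf{Case II.\ \ $V>T$, and $R$ is typical and flat with probability at least $n^{-3}$.}\vskip+0.1cm

If $R$ is typical and flat, then $R$ or $-R$ is special. Replacing $x$ by $-x$ if necessary, we may assume that $R$ is typical and special with probability at least $n^{-3}/2$. Such faces contribute at least $n^{-4}/2$ to $p(\gamma)$ for some color $\gamma$. Hence the family $\mathcal R$ of typical special faces with $\tilde p_R(\gamma)\ge n^{-5}$ has probability at least $n^{-5}$.

We claim that there are a face $R_1\in\mathcal R$, a subface $R_2$ of $F^0$ that differs from $R_1$ in at most $2D$ points, and a set $B$ of color $\gamma$ on the second side of $R_2$, such that $B$ is scattered in $R_2$ or belongs to the cube of $-R_2$. If $\gamma\in C^-$, take $B$ scattered in a face of $\mathcal C$ and let $R_1=R_2$ be any member of $\mathcal R$. Otherwise $q(\gamma)\ge p(\gamma)\ge n^{-5}$ by \eqref{eqbalance}. In this case apply \eqref{eqnear} to $\mathcal R$ and the family of faces with $\tilde p_{-R}(\gamma)>0$.

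Both faces have height at most $2V^{0.6}$ and excess at most $V+3D$. So $B$, as well as every member $A$ of the cube of $R_1$, has irregularity at most $4V^{0.7}+6D\le 5V^{0.7}$ in $R_1\cup R_2$. By \eqref{eqirr}, all the edges $\{A,B\}$ have complexity at most $r:=\lceil 41V^{0.7}\rceil$.

The cube of $R_1$ has dimension $h\ge V^{0.8}/2$, and at least $n^{-5}2^h$ of its members have color $\gamma$. Split it into subcubes of dimension $L^2$. If a subcube has two members of color $\gamma$, then each of them forms with $B$ an edge that has a twin. The number of such edges is therefore at least
$$
n^{-5}2^h-2^{h-L^2}\ge n^{-6}2^h\ge k^{10r},
$$
and we have found a cluster.

\medskip
If neither of the first two cases occurs, then $R$ is typical and tall with probability at least $1-2n^{-3}$. Call such faces {\it good}. A good face $R$ has height at least $V^{0.6}/2$ and satisfies $\tilde p_{\pm R}=p_{\pm R}$.

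\medskip
\textbf{Case III.\ \ Cases I and II do not occur, and $p(\gamma),q(\gamma)\ge n^{-2}$ for some $\gamma$.}\vskip+0.1cm

The good faces with $p_R(\gamma)\ge n^{-3}$ have probability at least $n^{-5}$, and so do those with $p_{-R}(\gamma)\ge n^{-3}$. By \eqref{eqnear}, we can take $R_1$ from the first family and $R_2$ from the second that differ in at most $2D$ points. By averaging, there are a transversal $X^*$ of the first side of $R_1$ and a transversal $Y^*$ of the second side of $R_2$, in each of which at least an $n^{-3}$-fraction of the $k$-subsets have color $\gamma$. Write $|X^*|=k+a$, where $V^{0.6}/2\le a\le\min\{V,k\}$.

Extend $X^*$ and $Y^*$ to transversals of the two sides of $R_1\cup R_2$. This adds at most $2D$ points to each. Pair every point of the first transversal with the next point of the second one, and list the pairs in a uniformly random order. Let $A$ consist of the first $k$ elements of $X^*$ in this list, and $B$ of the first $k$ elements of $Y^*$. Each of these sets is uniformly distributed. The first $k$ pairs form an interlacing edge, and $\{A,B\}$ is obtained from it by replacing at most $4D$ elements. Thus $\df(A,B)\le 8D$.

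For a $k$-set $A\subset X^*$, let $g(A)$ be the minimum of $\df(A,B)$ over the sets $B\subset Y^*$ of color $\gamma$. We have just shown that $\Prb(g\le 8D)\ge n^{-3}$. By \eqref{eqazuma}, it follows that $\E g\le 9D$, and that $g\le 10D$ with probability at least $1-n^{-10}$.

Call a set $A\subset X^*$ of color $\gamma$ {\it lonely} if no other set $A'\subset X^*$ of this color satisfies $|A'\setminus A|\le L^2$. Each subset of $X^*$ of size $k+L^2$ contains at most one lonely set. So the fraction of lonely sets is at most $1/\binom{k+L^2}{k}\le n^{-10}$.

Put $r:=10D+1$. Every set $A$ of color $\gamma$ that is not lonely and has $g(A)\le 10D$ gives a monochromatic edge that has a twin and has complexity at most $r$. The number of such sets is at least
$$
n^{-4}\binom{k+a}{a}\ge n^{-4}2^{a}\ge k^{10r},
$$
and we have again found a cluster.

\medskip
\textbf{Case IV.\ \ None of the previous cases occurs.}\vskip+0.1cm

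By \eqref{eqbalance}, every color with $p(\gamma)\ge n^{-2}$ belongs to $C^-$. Hence $p(C^-)\ge1-1/n$, and in the same way $q(C^+)\ge1-1/n$. In particular $\psi>0$, and so $V<2T$.

By Markov's inequality, there is a good face $R$ with $p_R(C^-)\ge1/2$ and $p_{-R}(C^+)\ge1/2$. Choose $\gamma_1\in C^-$ and $\gamma_2\in C^+$ with
$$
p_R(\gamma_1),\ p_{-R}(\gamma_2)\ge\frac1{24T^2}\ge\delta.
$$
By the definition of $C^\pm$, there are $F_1,F_2\in\mathcal C$ with $p_{-F_1}(\gamma_1),\,p_{F_2}(\gamma_2)\ge n^{-2}\ge k^{-8}$. Since $J(R)\le 4T$ and $a(R)\ge800$, the faces $R,F_1,F_2$ form a knot. This proves Lemma~\ref{lemtop}.

\subsection{Proof of Lemma~\ref{lemcluster}}

Let $e=\{A,B\}$ have a twin $\{A',B\}$, and match the elements of $A'\setminus A$ with those of $A\setminus A'$. Condition on a cyclic order of $A\cup B$ in which $e$ is interlacing, and insert the elements of $A'\setminus A$ one at a time. Each of them lands immediately after its partner with probability at least $1/(3k)$. If all of them do, then the twin is interlacing too.

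Hence $\sigma(e)\ge(3k)^{-L^2}$, and at most $(3k)^{L^2}N\Sigma$ edges have a twin. By \eqref{eqwords} and Markov's inequality, the probability that there is a cluster is at most
$$
\sum_{r\ge L^2}(9k)^r\,(3k)^{L^2}\,k^{-10r}\,\Sigma=o(1)\cdot\Sigma.
$$

\subsection{Proof of Lemma~\ref{lemknot}}

A knot produces many monochromatic edges with a common end. The difficulty is that one edge may serve in a large number of potential knots, so a direct union bound is too weak. We first split $M$ into a dense core and a sparse remainder. The core is very unlikely to contain an edge with few defects, while in the remainder the overlaps are small. We then show that a knot forces one of two unlikely events: either many sets have few defects at the same time, or certain elements land very close to one another.

Put $\beta:=T^{-5}$ and $t:=T^7$. Let $X$ and $B$ be disjoint sets with $|X|=k+a$ and $|B|=k$. The {\it fan} $(X,B)$ of height $a$ consists of the $\binom{k+a}{a}$ edges $\{A,B\}$ with $A\subset X$. A fan of height one is called a {\it line}.

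Let $e\in M'\subset M$. An element $v$ outside both ends of $e$ is a {\it direction of $e$ in $M'$} if the ends can be named $A,B$ so that the line $(A\cup\{v\},B)$ contains at least $\beta k$ edges of $M'$ other than $e$. Denote by $M^*$ the set of edges that have a direction in $M$.

Suppose that $v$ is such a direction of $e=\{A,B\}$, and condition on a cyclic order of $A\cup B$ in which $e$ is interlacing. There are at least $\beta k$ elements of $A$ that can be replaced by $v$ to give an edge of $M$. With probability at least $\beta$, the point $v$ lands next to one of them, and then the new edge is interlacing. Thus $\sigma(e)\ge\beta$, and
\begin{equation}\label{eqMstar}
|M^*|\le N\Sigma/\beta.
\end{equation}

Starting from $M$, repeatedly delete an edge that has at most $t$ directions in the current set. Let $K\subset M^*$ be the set that remains at the end. Neither $K$ nor the order of deletion depends on the arrangement.

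\begin{prop}\label{propcore}
The probability that some edge of $K$ has at most $4T$ defects is at most $o(1)\cdot\Sigma$.
\end{prop}

\begin{proof}
If there are such edges, call one of them {\it leftmost} if it minimizes the sum of the positions of its $2k$ elements in $[0,1)$.

Fix $e\in K$ and $t$ of its directions in $K$. Condition on the linear order of the elements of $e$, and insert the directions into this order one at a time. For each direction $v$, there are at least $\beta k$ elements of $e$ that can be replaced by $v$ to give an edge of $K$. Whatever happened before, $v$ lands immediately before one of them with probability at least $\beta k/(2k+t)\ge\beta/3$. In that case the replacement preserves the word and decreases the sum of the positions, so $e$ is not leftmost.

By \eqref{eqwords} and \eqref{eqMstar}, the probability that there is a leftmost edge is at most
$$
|K|\,\frac{(2k)^{4T}}{N}\exp(-\beta t/3)\le \beta^{-1}(2k)^{4T}\exp(-T^2/3)\,\Sigma=o(1)\cdot\Sigma.\qedhere
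$$
\end{proof}

Call a fan {\it dense} if at least a $\delta$-fraction of its edges are in $M$ and none of them is in $K$. A {\it frame} of height $a$ is a triple $(A,I,B)$ of pairwise disjoint sets with $|A|=|B|=k$ and $|I|=a$, such that the fan $(A\cup I,B)$ is dense. The edge $\{A,B\}$ is the {\it base} of the frame. It need not be monochromatic.

\begin{prop}\label{propframes}
For $1\le a\le 2T$, there are at most $4t^a|M^*|/\delta\le k^{o(a)}N\Sigma$ frames of height $a$.
\end{prop}

\begin{proof}
Consider a dense fan $(X,B)$ of height $a$. All its monochromatic edges get deleted. Charge the fan to such an edge $\{A,B\}$ if every element of $X\setminus A$ was a direction of this edge at the moment of its deletion.

An edge that is not charged is among the last $\lceil\beta k\rceil$ edges deleted from some line of the fan. The fan contains $\frac a{k+1}\binom{k+a}{a}$ lines, so there are at most $2a\beta\binom{k+a}{a}\le\frac\delta2\binom{k+a}{a}$ such edges. Hence every dense fan is charged to at least $\frac\delta2\binom{k+a}{a}$ edges, all of which lie in $M^*$.

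On the other hand, an edge has at most $t$ directions when it is deleted, so at most $2t^a$ fans of height $a$ are charged to it. Each dense fan gives exactly $\binom{k+a}{a}$ frames, and the first bound follows. The second one follows from \eqref{eqMstar}.
\end{proof}

We now bound the probability that there is a knot of a given height $a$, where $1\le a\le 2T$, while no edge of $K$ has at most $4T$ defects. Let the knot consist of $F=(X,Y)$, $F_1$, $F_2$, $\gamma_1$ and $\gamma_2$.

By averaging, there is a transversal $X^*$ of $X$ in which at least a $\delta$-fraction of the $k$-subsets have color $\gamma_1$. There is a similar transversal $Y^*$ of $Y$ for $\gamma_2$. Let $B\subset Y$ be any scattered $k$-set of color $\gamma_1$. By \eqref{eqscat}, every edge of the fan $(X^*,B)$ has at most $4T$ defects, and so this fan is dense. Likewise, the fan $(Y^*,A)$ is dense for every scattered $k$-set $A\subset X$ of color $\gamma_2$.

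\medskip
\textbf{Case I.\ \ One of $F_1,F_2$ has height $a'>a/20$.}\vskip+0.1cm

By symmetry, assume that it is $F_1$. The number of scattered $k$-sets $B\subset Y$ of color $\gamma_1$ is then at least
$$
k^{-a/100}\binom{k+a'}{a'}\ge k^{0.9a'-a/100}\ge k^{a/30}.
$$
Each of them interlaces with some $k$-subset of $X^*$. So there are at least $k^{a/30}$ frames of height $a$ with an interlacing base. By Proposition~\ref{propframes} and Markov's inequality, this has probability at most $k^{-a/30+o(a)}\Sigma$.

\medskip
\textbf{Case II.\ \ Both $F_1$ and $F_2$ have height at most $a/20$.}\vskip+0.1cm

Choose a $k$-set $B\subset Y$ of color $\gamma_1$ that is scattered in $F_1$, and a $k$-set $A\subset X$ of color $\gamma_2$ that is scattered in $F_2$. Applying \eqref{eqscat} in the larger of these two faces, we get $\df(A,B)\le r:=\lfloor a/10\rfloor$.

Call a block of $F$ {\it used} if it meets $A\cup B$. Let $A_1$ and $B_1$ consist of the elements of $X^*$ and of $Y^*$, respectively, that lie in used blocks. Put $I:=X^*\setminus A_1$ and $I':=Y^*\setminus B_1$. Then $(A_1,I,B)$ and $(B_1,I',A)$ are frames of height $a$ with the following properties.

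\begin{enumerate}
\item Both bases have at most $r$ defects.
\item The sets $I$, $I'$ and $W:=A_1\cup B\cup B_1\cup A$ are pairwise disjoint, and $|W|\le 2k+4T$.
\item The points of the first base cut the circle into arcs. All but at most $r$ elements of $I$ lie on the same arc as some element of $I'$.
\end{enumerate}

The first two properties are immediate. For the third, take an element of $I$ and consider the two blocks of $Y$ adjacent to its block. If one of them is unused, then it contains the required element of $I'$. If both are used, then they form a defect of $(A,B)$, and different elements of $I$ give different defects.

Call a frame of height $a$ {\it visible} if its base has at most $r$ defects. By \eqref{eqwords} and Proposition~\ref{propframes}, the expected number of visible frames is at most $k^{a/10+o(a)}\Sigma$.

Put $\lambda:=T^2/k$. The word of a base is independent of the set of positions that the base occupies. The probability that these positions leave an empty arc longer than $\lambda$ is at most $2k(1-\lambda)^{2k-1}\le 2k\exp(-T^2)$. Hence the probability that this happens for some visible frame is at most $k^{-a}\Sigma$.

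It remains to bound the probability of the following event $\mathcal T$: there are two visible frames that satisfy property~2, and all but at most $r$ elements of $I$ are within distance $\lambda$ of $I'$.

To separate the bases from the sets $I$ and $I'$, choose a random set $Z\subset[n]$. It contains each element with probability $1/T$, independently of the other elements and of the arrangement. Let $\mathcal T'$ be the event that $\mathcal T$ holds for two frames with $I\cup I'\subset Z$ and $W\cap Z=\varnothing$. By property~2,
\begin{equation}\label{eqZ1}
\Prb(\mathcal T')\ge T^{-2a}(1-1/T)^{2k+4T}\,\Prb(\mathcal T).
\end{equation}

Now condition on $Z$ and on the positions of the elements outside $Z$. This determines the visible frames whose bases avoid $Z$. Let $\nu$ be their number. For given disjoint $a$-sets $I,I'\subset Z$, the probability that all but at most $r$ elements of $I$ are within distance $\lambda$ of $I'$ is at most
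$$
\eta:=2^a(2a\lambda)^{a-r}\le k^{-0.9a+o(a)}.
$$
So the conditional probability of $\mathcal T'$ is at most $\min\{1,\nu^2\eta\}\le\nu\sqrt\eta$. Taking expectations, we get
\begin{equation}\label{eqZ2}
\Prb(\mathcal T')\le\sqrt\eta\ \E\nu\le\sqrt\eta\,(1-1/T)^{2k}\,k^{a/10+o(a)}\,\Sigma.
\end{equation}
The factors $(1-1/T)^{2k}$ in \eqref{eqZ1} and \eqref{eqZ2} cancel, and we conclude that $\Prb(\mathcal T)\le k^{-0.35a+o(a)}\Sigma$.

\medskip
Together, the two cases have probability at most $k^{-a/40}\Sigma$. Summing over $a\ge1$ and adding the bound from Proposition~\ref{propcore}, we obtain Lemma~\ref{lemknot}.

\section{Conclusion}\label{sec4}

The most immediate open question is whether $\zeta(n,k)=\frac12\binom{2k}{k}$ for every $k$. We expect that it is. Our argument needs $k$ to exceed a large power of $\ln k$, so small values of $k$ will require a different approach.

It would also be interesting to have a stability version of Theorem~\ref{thm1}. Suppose that a coloring has at most $(1+o(1))\frac12\binom{2k}{k}$ monochromatic edges. Must almost all of them lie inside one $2k$-element set?

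Finally, Kiselev and Kupavskii \cite[Section~2.1]{KK} also asked how many vertices must be removed from $KG_{n,k}$ to lower its chromatic number, and suggested that the answer is $(3+o(1))^k$. Our method counts pairs of sets and does not appear to explain the constant $3$.

\begin{small}
\begin{thebibliography}{99}

\bibitem{AH} M. Alishahi and H. Hajiabolhassan, {\it Chromatic number of random Kneser hypergraphs}, J. Combin. Theory Ser. A 154 (2018), 1--20.

\bibitem{Bar} I. B\'ar\'any, {\it A short proof of Kneser's conjecture}, J. Combin. Theory Ser. A 25 (1978), 325--326.

\bibitem{Fre} D. A. Freedman, {\it On tail probabilities for martingales}, Ann. Probab. 3 (1975), 100--118.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, {\it Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.

\bibitem{KS} T. Kaiser and M. Stehl\'{\i}k, {\it Edge-critical subgraphs of Schrijver graphs II: The general case}, J. Combin. Theory Ser. B 152 (2022), 453--482.

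\bibitem{KK} S. Kiselev and A. Kupavskii, {\it Sharp bounds for the chromatic number of random Kneser graphs}, J. Combin. Theory Ser. B 157 (2022), 96--122.

\bibitem{Knes} M. Kneser, {\it Aufgabe 360}, Jahresber. Deutsch. Math.-Verein. 58 (1955), 27.

\bibitem{Kup} A. Kupavskii, {\it On random subgraphs of Kneser and Schrijver graphs}, J. Combin. Theory Ser. A 141 (2016), 8--15.

\bibitem{Kup2} A. Kupavskii, {\it Random Kneser graphs and hypergraphs}, Electron. J. Combin. 25 (2018), Paper 4.52.

\bibitem{LPSV} B. Litjens, S. Polak, B. Sevenster and L. Vena, {\it On the circular chromatic number of a subgraph of the Kneser graph}, arXiv:1803.04342.

\bibitem{Lova} L. Lov\'asz, {\it Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

\bibitem{Mat} J. Matou\v sek, {\it Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{McD} C. McDiarmid, {\it Concentration}, in: Probabilistic Methods for Algorithmic Discrete Mathematics, Springer, 1998, 195--248.

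\bibitem{Sch} A. Schrijver, {\it Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch. Wisk. (3) 26 (1978), 454--461.

\end{thebibliography}
\end{small}

\end{document}
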